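# How Many Colors Does Privacy Cost? Tight Bounds for Private Defective Coloring

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Dividing people into groups so that few conflicts fall inside a group is a graph coloring problem, and a published grouping can reveal who is in conflict with whom. We determine what edge differential privacy costs in this problem. For graphs with $n$ vertices and maximum degree $\Delta$, the number of colors that an $(\epsilon,\delta)$-private algorithm needs to leave every vertex fewer than $k$ neighbors of its own color is

$$\Theta\Big(\tfrac1k\min\{n,\ \Delta M^{1/k}\}\Big),\qquad M=\min\{n,\max\{1,1/(\delta\Delta)\}\}.$$

The constants are universal for all $\epsilon\le1$, all $\delta$ and all $1\le k\le\Delta<n$, and the bound is attained in expected polynomial time. This settles a question of Christiansen, Rotenberg, Steiner and Vlieghe. For a given palette of $q$ colors, we also determine the order of the additive gap between the best private defect and the non-private value $\Delta/q$, provided that $n$ and $1/\delta$ exceed a fixed polynomial in $q\Delta$. In both results, a positive $\delta$ caps the dependence on the size of the graph.

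## 1. INTRODUCTION

A school assigning pupils to classes, or an employer forming teams, usually knows of pairs who should be kept apart. When groups are few, not every such pair can be separated. The natural goal is then to limit the number of conflicts that any one person meets in his or her own group. The largest such number is the *defect* of the assignment. Lovász [9] showed that if everyone has at most $\Delta$ conflicts, then $q$ groups allow defect $\lfloor\Delta/q\rfloor$. A clique shows that this is best possible.

Conflicts are often reported in confidence, while the assignment is public. An assignment with small defect says something about every pair placed together. In the extreme case of defect zero, it certifies that they have no conflict. It is therefore natural to require differential privacy for the edges of the conflict graph.

Christiansen, Rotenberg, Steiner and Vlieghe [2] studied this problem under pure privacy. They showed that logarithmic defect is achievable with roughly $\Delta/\log n$ colors, and that small palettes force nearly logarithmic defect. They left open what smaller defects can be reached with polynomially many colors. We give the whole trade-off, under both pure and approximate privacy. We also answer a finer question: with the palette fixed, how many extra conflicts must someone accept because of privacy?

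**Contributions and overview.**

- We prove a general lower bound for private algorithms on graphs containing random matchings. Even after the output is known, each matching edge retains a definite chance of landing in a large set chosen from that output. (Section 4)
- We derive lower bounds on the number of colors for a given defect, and on the excess of the defect over $\Delta/q$ for a given palette. They hold under approximate privacy and at constant success probability. (Section 5)
- We analyze two families of algorithms. Moser–Tardos resampling is $(0,\delta)$-private with no added noise. The exponential mechanism remains private when restricted to colorings of small defect. Both meet their defect guarantee with probability one, and neither guarantee depends on $n$. (Section 6)
- We show that the bounds match. For example, a proper coloring needs $\Theta(\min\{n,\Delta+1/\delta\})$ colors. Under pure privacy, a constant defect $d$ needs $\Theta(\min\{n,\Delta n^{1/(d+1)}\})$ colors. (Section 7)

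Section 8 lists what remains open. Proofs not given in the text are in the Appendix.

## 2. RELATED WORK

The closest work is [2]. It proves that an $\epsilon$-private algorithm with $q$ colors and inverse-polynomial failure probability has defect $\Omega(\log n/(\epsilon+\log q))$, whenever $2\le q<n$ and the defect is below $\Delta$. It also shows that a random coloring with $O(\Delta/\log n+1/\epsilon)$ colors has defect $O(\log n)$. The term $1/\epsilon$ there pays for estimating $\Delta$, which we take to be a public bound. That lower bound does not grow with $\Delta$, does not measure the excess over $\Delta/q$, and does not cover $\delta>0$.

Private combinatorial optimization was studied systematically by Gupta et al. [6]. Dharangutte et al. [3] treat private constraint satisfaction, where the objective counts all satisfied constraints rather than the worst vertex. Imola, Pagh and Retschmeier [8] use reconstruction attacks to prove lower bounds for other graph problems.

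Dupré la Tour [4] studies private multicolor discrepancy and fair division. His lower bound of order $(\log n)/\epsilon$ balances the bias that privacy permits against a binomial fluctuation, and Section 5.2 uses the same balance. In coloring, we must also keep the degrees bounded and control a one-sided quantity that depends on the vertex's own color.

Several other ingredients have precedents. Machanavajjhala, Korolova and Das Sarma [10] obtain privacy lower bounds by interchanging two vertices through a few edge changes. McGregor et al. [11] observe that a random input remains unpredictable given a private output. Steinke, Nasr and Jagielski [14] compare guesses made from such an output with a binomial variable. Our algorithms use the exponential mechanism [12], the resampling algorithm of Moser and Tardos [13], and the degree projection of Blocki et al. [1]. The analysis of resampling is related to that of Haeupler, Saha and Srinivasan [7], who bound the chance that an additional event occurs during a run.

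## 3. MODEL

### 3.1 Defective colorings

All graphs are simple and have the public vertex set $V=[n]$. A $q$-coloring is any map $\chi:V\to[q]$. The *defect of a vertex* is the number of its neighbors that share its color. The defect of $\chi$ is the largest defect of a vertex. Throughout, $1\le\Delta<n$ and $\mu=\Delta/q$.

DEFINITION 1 (ACCURACY). *An algorithm achieves defect $d$ with $q$ colors if it outputs a $q$-coloring and, on every graph of maximum degree at most $\Delta$, that coloring has defect at most $d$ with probability at least $2/3$.*

The clique on $\Delta+1$ vertices shows that any such algorithm has

$$q(d+1)\ge\Delta+1,\qquad\text{equivalently}\qquad d\ge\lfloor\mu\rfloor. \tag{1}$$

### 3.2 Differential privacy

DEFINITION 2 (EDGE PRIVACY [5]). *An algorithm $A$ is $(\epsilon,\delta)$-private if, for all graphs $G,G'$ on $V$ differing in one edge and all sets $S$ of outputs,*

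$$\Pr[A(G)\in S]\le e^\epsilon\Pr[A(G')\in S]+\delta.$$

Privacy is required on all graphs, including those of degree above $\Delta$. We assume $0\le\epsilon\le1$ and $0\le\delta\le1$, and read $1/0$ as $\infty$. For graphs differing in $j$ edges, iterating the definition gives the same inequality with parameters $(j\epsilon,\ je^{(j-1)\epsilon}\delta)$. This is *group privacy*.

### 3.3 Two measures of cost

Given an integer $0\le d<\Delta$, let $q^*$ be the fewest colors with which an $(\epsilon,\delta)$-private algorithm achieves defect $d$. Put

$$k=d+1,\qquad M=\min\Big\{n,\max\Big\{1,\frac1{\delta\Delta}\Big\}\Big\},\qquad Q=\frac1k\min\{n,\Delta M^{1/k}\}.$$

Given $q\ge2$, let $d^*$ be the least defect that an $(\epsilon,\delta)$-private algorithm achieves with $q$ colors. Put $W=\min\{n,1/\delta\}$ and $L=\ln W$. Our results on $d^*$ assume

$$W\ge(2q\Delta)^{12}. \tag{2}$$

Let $t$ be the positive solution of

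$$h(t)=L,\qquad\text{where } h(u)=u\big(\epsilon+\ln(1+u/\mu)\big). \tag{3}$$

The function $h$ is increasing, and $h(cu)\le c\,h(u)$ for $0\le c\le1$. Condition (2) gives $h(1)\le1+\ln(1+q)\le L$, so $t\ge1$.

## 4. GENERAL LOWER BOUND

Suppose the input contains a random perfect matching. The partner of a vertex $v$ can be changed from $x$ to $y$ by altering four edges, so the output says little about which vertex is the partner. If $v$ lies in a large color class, the partner has a fair chance of lying in that class too. With several matchings, $v$ has a small chance of a large defect. We examine enough vertices to make that event likely somewhere. Only the examined edges cost us a multiple of $\delta$, and this determines the dependence on $\delta$.

**The experiment.** Fix a graph $G_0$ and a set $U\subseteq V$ of even size $N$. Let $P_1,\dots,P_s$ be independent uniform perfect matchings of $U$. Let $G=G_0\cup P_1\cup\dots\cup P_s$, with repeated edges merged, and let $\chi=A(G)$.

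There are $m$ rounds. In round $i$, a *probe* $v_i\in U$ is drawn uniformly and independently of everything else. Its partners in $P_1,\dots,P_s$ are then revealed, one per *step*. The *transcript* consists of the probes drawn and the partners revealed so far. A vertex of $U$ is *open in $P_j$* if it belongs to no revealed edge of $P_j$.

DEFINITION 3 (OBSERVER). *A $(\rho,r,p)$-observer is a deterministic rule that sees $\chi$ and the transcript and acts as follows in each round.*

1. *Before $v_i$ is drawn, it names a set $R_i\subseteq U$ of size at least $\rho N$.*
2. *If $v_i\in R_i$, it immediately selects $r$ steps in whose matchings $v_i$ is open. Otherwise it selects none.*
3. *Just before each selected step, it names a target set of at least $pN$ vertices, all different from $v_i$ and open in that step's matching.*

*A selected step is a hit if the revealed partner belongs to the target set.*

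LEMMA 1. *Let $A$ be $(\epsilon,\delta)$-private. For any $(\rho,r,p)$-observer and any integer $\ell\ge1$, some round has at least $\ell$ hits with probability at least*

$$1-\exp\Big(-m\rho\,\Pr[\mathrm{Bin}(r,e^{-4\epsilon}p)\ge\ell]\Big)-4ms\delta.$$

In both applications we arrange that

$$m\rho\,\Pr[\mathrm{Bin}(r,e^{-4\epsilon}p)\ge\ell]\ge2\qquad\text{and}\qquad4ms\delta\le1/12. \tag{4}$$

The probability in Lemma 1 then exceeds $3/4$.

## 5. LOWER BOUNDS FOR THE TWO MEASURES

### 5.1 Number of colors

Here $G_0$ is empty, and the targets are subsets of the probe's color class. To obtain the correct dependence on $\Delta$, we must allow about $n/k$ probes, whose neighborhoods may cover the whole graph. We therefore divide the matchings into bundles of $k$ and keep track of available vertices separately in each bundle.

THEOREM 1. *For all $0\le d<\Delta<n$, we have $q^*>10^{-7}Q$.*

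### 5.2 Excess defect

Now $G_0$ consists of cliques of size $\Delta+1-s$. They give many vertices of the largest color class a defect of about $(\Delta-s)/q$. The $s$ matchings add about $s/q$. A private algorithm can lower this second contribution by $O(\epsilon s/q)$ on average, but some probe sees a fluctuation of order $\sqrt{sL/q}$ when $s/q\ge L$. Choosing $s$ to balance these effects gives the following bound.

THEOREM 2. *Under condition (2), $d^*>\mu+10^{-6}\min\{\Delta,t\}-2$.*

## 6. PRIVACY-PRESERVING COLORING ALGORITHMS

Two of our algorithms first apply the projection $\Pi$ of [1]. Fix an order on all pairs of vertices. An edge is kept in $\Pi(G)$ if it is among the first $\Delta$ edges of $G$ at both of its endpoints. Then $\Pi(G)$ has maximum degree at most $\Delta$, and $\Pi(G)=G$ if $G$ already does.

Adding an edge to $G$ removes at most two edges from $\Pi(G)$ and adds at most one. If we perform the removals first, all intermediate graphs have degree at most $\Delta$. Hence it suffices to prove privacy among such graphs and then apply group privacy for three edges.

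### 6.1 Resampling mechanism

Let $\mathcal B$ be a finite family of *bad events*, each determined by the colors on a specified set of vertices, its *scope*. Fix in advance a total order on all events that may be used.

DEFINITION 4. **Resampling mechanism:** *Color the vertices independently and uniformly. While some event of $\mathcal B$ holds, take the first such event and recolor its scope independently and uniformly. Output the final coloring.*

Call $\mathcal B$ *$p$-sparse*, for $0<p\le1/4$, if every event has probability at most $p$ and its scope meets the scopes of at most $1/(4p)$ events, itself included.

LEMMA 2. *If $\mathcal B$ and $\mathcal B'$ are $p$-sparse, the two output distributions have total variation distance at most $4p\,|\mathcal B\triangle\mathcal B'|$. The run on $\mathcal B$ makes at most $4p|\mathcal B|$ resamplings in expectation.*

Thus an edge affects the output only if an event involving it is resampled. Taking the bad events to be monochromatic stars in $\Pi(G)$ gives the main case of the next theorem.

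THEOREM 3. *For all $0\le d<\Delta<n$, some $(0,\delta)$-private algorithm achieves defect $d$ with at most $101Q$ colors in expected polynomial time.*

### 6.2 Exponential mechanism

Let $H_G(\chi)$ be the number of monochromatic edges of $G$.

DEFINITION 5. **Exponential mechanism:** *Output a $q$-coloring $\chi$ with probability proportional to $\exp(-\epsilon H_G(\chi))$.*

LEMMA 3. *The exponential mechanism is $(\epsilon,0)$-private. For $u\ge0$, a vertex of degree at most $\Delta$ has defect at least $\mu+u$ with probability at most $e^{-\epsilon u}$.*

PROOF. Adding an edge multiplies each weight, and therefore also the sum of the weights, by a factor in $[e^{-\epsilon},1]$. This proves privacy.

Condition on all colors except that of $v$, and let $n_c$ be the number of neighbors of $v$ with color $c$. Then $v$ receives color $c$ with probability proportional to $e^{-\epsilon n_c}$. By convexity, these weights sum to at least $qe^{-\epsilon\mu}$. Those with $n_c\ge\mu+u$ sum to at most $qe^{-\epsilon(\mu+u)}$. □

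A union bound over the vertices costs a factor $\ln n$ in $u$. To avoid it, we exclude colorings of large defect altogether.

DEFINITION 6. **Truncated exponential mechanism:** *Given $u>0$, output a $q$-coloring $\chi$ of defect at most $\lceil\mu+u\rceil$ in $\Pi(G)$, with probability proportional to $\exp(-\frac\epsilon3H_{\Pi(G)}(\chi))$.*

Such colorings exist, since a minimizer of $H_{\Pi(G)}$ has defect at most $\mu$. Truncation may discard almost all of the original probability mass. Nevertheless, a counting argument of Peierls type shows that a given vertex is unlikely to reach the cap, and this is enough for privacy.

LEMMA 4. *If $\theta=q\Delta^2e^{-\epsilon u/3}\le1/2$, the truncated exponential mechanism is $(\epsilon,12e^\epsilon\theta)$-private.*

### 6.3 Resampling vs exponential mechanisms

The two terms of $h$ in (3) correspond to the two families. Independent coloring gives the tail exponent $u\ln(1+u/\mu)$, and exponential weighting gives $\epsilon u$. Choosing the better one loses only a constant factor.

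THEOREM 4. *Under condition (2), $d^*\le\mu+13\min\{\Delta,t\}$.*

## 7. THE ACHIEVABLE TRADE-OFFS

### 7.1 How many colors?

Theorems 1 and 3 give the following.

COROLLARY 1. *For all $0\le\epsilon\le1$, $0\le\delta\le1$ and $0\le d<\Delta<n$,*

$$q^*=\Theta\left(\frac{\min\{n,\ \Delta M^{1/(d+1)}\}}{d+1}\right),$$

*with universal constants.*

Setting $\delta=0$ answers the question of [2]: for each defect $d$, the palette needed is $\Theta(\min\{n,\Delta n^{1/(d+1)}\}/(d+1))$. The matching algorithms in this case ignore the edges. Thus, under pure privacy, reading the graph saves only a constant factor in the number of colors.

Approximate privacy behaves differently. For fixed $\Delta$, $d$ and $\delta>0$, the palette stays bounded as $n$ grows. For $\delta\ge1/\Delta$, it is within a constant factor of the non-private optimum for every $d$.

### 7.2 How many extra conflicts?

Theorems 2 and 4 give the following.

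COROLLARY 2. *Under condition (2),*

$$10^{-6}\min\{\Delta,t\}-2\ <\ d^*-\Delta/q\ \le\ 13\min\{\Delta,t\}.$$

Solving (3) up to constant factors gives three regimes, with $L=\ln\min\{n,1/\delta\}$.

| Range of $\mu=\Delta/q$ | Order of $t$ |
|---|---|
| $\mu\le L$ | $L/\ln(2+L/\mu)$ |
| $L\le\mu\le L/\epsilon^2$ | $\sqrt{\mu L}$ |
| $\mu\ge L/\epsilon^2$ | $L/\epsilon$ |

A positive $\epsilon$ improves the order of the excess only in the last regime, where the excess no longer depends on the degree.

## 8. EXTENSIONS AND FUTURE WORK

Lemma 2 applies to any system of constraints on independent variables that satisfies its sparsity condition. It gives privacy whenever one individual affects few constraints.

We leave three questions open. First, Corollary 2 requires condition (2), so it does not determine the excess for very dense graphs or large $\delta$. Corollary 1 has no such restriction. Second, our algorithms run in expected polynomial time except for the two exponential mechanisms. We do not know whether excess $O(L/\epsilon)$ is attainable efficiently when $\mu\gg L/\epsilon^2$. Third, we have not treated $\epsilon>1$.

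## APPENDIX

**Proof of Lemma 1**

PROOF. Put $p'=e^{-4\epsilon}p$. For a selected step, let $\pi$ be its probability of being a hit, conditional on $\chi$ and the preceding transcript.

CLAIM 1. *For each of the $ms$ steps, $\mathbb E[\mathbf 1_{\mathrm{selected}}\,(p'-\pi)_+]\le4\delta$.*

PROOF. Consider step $j$ of round $i$. Condition on a preceding transcript in which $v_i$ is open in $P_j$, since otherwise the step cannot be selected. The revealing procedure does not use $\chi$. The matchings are therefore independent and uniform, subject to containing their revealed edges. In particular, the partner $X$ of $v_i$ is uniform on the set $F$ of other vertices open in $P_j$.

Let $\nu_x$ be the law of $\chi$ given $X=x$, and let $\nu$ be the average of these laws over $x\in F$. For $x,y\in F$, transposing $x$ and $y$ in $P_j$ alone is a bijection between the completions with $X=x$ and those with $X=y$. It changes at most four edges of $G$. Apply group privacy and average over the completions and over $y$. For every set $T$ of colorings and every $x\in F$, we obtain

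$$\nu(T)\le e^{4\epsilon}\nu_x(T)+4e^{3\epsilon}\delta. \tag{5}$$

Let $B$ be the set of colorings for which the step is selected and $\pi<p'$. Write $S(\chi)$ for the target set. Apply (5) to $T_x=\{\chi\in B:x\in S(\chi)\}$ and average over $x\in F$. The left side is at least $p\,\nu(B)$, because $|S(\chi)|\ge pN\ge p|F|$. The average of $\nu_x(T_x)$ is $\mathbb E[\mathbf 1_B\pi]$. Dividing by $e^{4\epsilon}$ gives $\mathbb E[\mathbf 1_B(p'-\pi)]\le4\delta$. Finally, average over transcripts. □

Attach to each step an independent uniform variable $\xi\in[0,1]$, unseen by the observer. For a selected step with hit indicator $Y$, define

$$Z=\begin{cases}Y\cdot\mathbf 1[\xi\le p'/\pi]&\text{if }\pi\ge p',\\[2pt] \max\{Y,\ \mathbf 1[\xi\le(p'-\pi)/(1-\pi)]\}&\text{if }\pi<p'.\end{cases}$$

Here we may assume $p'>0$, since otherwise the lemma is trivial. Conditional on $\chi$, the preceding transcript and the earlier $\xi$'s, the variable $Z$ is Bernoulli with mean $p'$. The conditional probability that $Z>Y$ is $(p'-\pi)_+$. By Claim 1, with probability at least $1-4ms\delta$ we have $Z\le Y$ at every selected step.

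Conditional on $\chi$ and all earlier rounds, $v_i\in R_i$ with probability at least $\rho$. In that case the $r$ variables $Z$ of the round sum to a $\mathrm{Bin}(r,p')$ variable. The probability that no round has sum at least $\ell$ is thus at most $(1-\rho\Pr[\mathrm{Bin}(r,p')\ge\ell])^m$. The lemma follows. □

**Proof of Theorem 1**

PROOF. Let $c=10^{-7}$, and suppose a private algorithm achieves defect $k-1$ with $q\le cQ$ colors. Then $qk\le cn$ and $qk\le c\Delta M^{1/k}$. By (1), $qk>\Delta$, so $M>c^{-k}\ge48k$. In particular $M>1$, and hence $M\delta\Delta\le1$.

Take $G_0$ empty, and set

$$N=2\lfloor n/2\rfloor\ge\frac{2n}3,\qquad b=\lfloor\Delta/k\rfloor,\qquad s=bk,\qquad m=\Big\lfloor\frac M{48k}\Big\rfloor\ge\frac M{96k}.$$

The graph $G$ always has maximum degree at most $\Delta$, and $4ms\delta\le1/12$.

*The observer.* Split the matchings into $b$ bundles of $k$. At the start of a round, call a vertex *used* for a bundle if it is an earlier probe, or a partner of an earlier probe in that bundle. Each bundle has at most $m(k+1)\le n/24\le N/8$ used vertices. Unused vertices are open in all matchings of the bundle.

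Call a vertex *live* for a bundle if it is unused and its color class contains at least $N/(8q)$ unused vertices of $U$. At most $N/8+q\cdot N/(8q)=N/4$ vertices are not live for a given bundle. By Markov's inequality, at least $N/2$ vertices are live for at least $\lceil b/2\rceil$ bundles. Let these vertices form $R_i$, so that $\rho=1/2$.

If $v_i\in R_i$, select all steps in the first $\lceil b/2\rceil$ bundles for which it is live. Their number $r=k\lceil b/2\rceil$ satisfies $\max\{k,\Delta/4\}\le r\le\Delta$.

At a selected step, the target consists of the vertices that are unused for the bundle and have the color of $v_i$. We remove from it $v_i$ and the partners revealed in the first $k-1$ hits of the round, as far as these hits have occurred. Since $qk\le N/16$, the target has size at least $N/(8q)-k\ge N/(16q)$. We may therefore take $p=1/(16q)$. The first $k$ hits of a round reveal distinct neighbors of $v_i$ with its color, so a round with $k$ hits forces defect at least $k$.

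*The binomial tail.* Let $p_0=1/(900q)\le e^{-4\epsilon}p$. Since $rp_0\le k/900$, we have $(1-p_0)^r\ge e^{-2rp_0}\ge2^{-k}$. Hence

$$\Pr[\mathrm{Bin}(r,e^{-4\epsilon}p)\ge k]\ge\binom rkp_0^k(1-p_0)^r\ge\Big(\frac{\Delta}{7200\,qk}\Big)^k\ge\frac{(7200c)^{-k}}M.$$

Multiplying by $m\rho\ge M/(192k)$ gives at least $1000^k/(192k)\ge2$. Thus (4) holds with $\ell=k$. The algorithm fails with probability more than $3/4$ on the random graph, and therefore on some fixed graph of maximum degree at most $\Delta$. This is a contradiction. □

**Proof of Theorem 2**

PROOF. We first record a binomial estimate.

CLAIM 2. *Let $0<\lambda\le s/2$, let $\ell$ be an integer with $\lambda\le\ell\le s$, and put $w=\ell-\lambda$. Then*

$$\Pr[\mathrm{Bin}(s,\lambda/s)=\ell]\ge\frac1{s+1}\exp\big(-3w\ln(1+w/\lambda)\big).$$

PROOF. The value $\ell$ is a mode of $\mathrm{Bin}(s,\ell/s)$, so it has probability at least $1/(s+1)$ under that law. Changing the parameter to $\lambda/s$ multiplies this probability by $e^{-I}$, where, with $0\ln0=0$,

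$$I=\ell\ln\frac\ell\lambda+(s-\ell)\ln\frac{s-\ell}{s-\lambda}.$$

By $\ln(1+x)\le x$, the first term is at most $w\ln(1+w/\lambda)+w$, and the second is at most $-w+w^2/(s-\lambda)$. Since $w\le s-\lambda$ and $s-\lambda\ge\lambda$,

$$\frac w{s-\lambda}\le2\ln\Big(1+\frac w{s-\lambda}\Big)\le2\ln(1+w/\lambda).$$

Thus $I\le3w\ln(1+w/\lambda)$. □

Put $u=10^{-6}\min\{\Delta,t\}$. If $u<1$, the theorem follows from (1). Assume $u\ge1$, and set

$$s=\min\{\Delta,\lceil qu/\epsilon\rceil\},\quad K=\Delta+1-s,\quad\sigma=s/q,\quad\ell=\lceil\sigma+u\rceil,\quad m=\lceil\sqrt W\rceil.$$

We have $s\ge2u$ and $\sigma\le s/2$, so $\ell\le s$. Let $N$ be the largest multiple of $2K$ not exceeding $n$. Then $N\ge n/2\ge W/2$. Let $G_0$ partition $U$ into cliques of size $K$. The graph $G$ has maximum degree at most $K-1+s=\Delta$. By (2), $4ms\delta\le8\Delta/\sqrt W\le1/12$.

*The observer.* Let $C$ be a largest color class in $U$, so $|C|\ge N/q$. Let $R$ consist of the members of $C$ whose clique contains at least $K/q-1$ members of $C$. If $K\le q$, then $R=C$. Otherwise

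$$|R|\ge\frac Nq-\frac NK\Big(\frac Kq-1\Big)=\frac NK.$$

In either case $|R|\ge N/(q\Delta)$.

Call a vertex *used* if it was a probe or a revealed partner in an earlier round. The used vertices, the current probe's clique and the partners revealed in the current round together number at most

$$m(s+1)+2\Delta\le6\Delta\sqrt W\le\frac N{2q\Delta},$$

where the last inequality uses (2).

Let $R_i$ be the set of unused members of $R$. If $v_i\in R_i$, select all $s$ steps. At each step, target the unused members of $C$ that lie outside the clique of $v_i$ and have not been revealed as partners in this round. This is an observer with

$$\rho=\frac1{2q\Delta},\qquad r=s,\qquad p=\frac1q\Big(1-\frac1{2\Delta}\Big).$$

In a round with $\ell$ hits, the probe has defect at least $K/q-2+\ell>\mu+u-2$.

*The binomial tail.* The binomial mean is $\lambda=\sigma e^{-4\epsilon}(1-1/(2\Delta))$, so $\sigma/110\le\lambda\le s/2$. The choice of $s$ gives $\epsilon\sigma\le u+1/2$. Therefore

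$$w=\ell-\lambda\le u+1+4\epsilon\sigma+\frac\sigma{2\Delta}\le9u.$$

It also gives $\sigma\ge\min\{\mu,u/\epsilon\}$, and so $\ln(1+u/\sigma)\le\epsilon+\ln(1+u/\mu)$. Using $\ln(1+ax)\le a\ln(1+x)$ for $a\ge1$, we obtain

$$3w\ln(1+w/\lambda)\le27u\ln(1+990u/\sigma)\le27000\,h(u)\le0.027L.$$

By Claim 2, the binomial tail is at least $W^{-1/4}/(2\Delta)$. Multiplying by $m\rho$ gives at least $W^{1/4}/(4q\Delta^2)\ge2$, by (2). Thus (4) holds. On some graph of maximum degree at most $\Delta$, the defect exceeds $\mu+u-2$ with probability more than $3/4$. □

**Proof of Lemma 2**

PROOF. We use the following theorem of Moser and Tardos [13]. Suppose numbers $x_B\in(0,1)$ satisfy $\Pr[B]\le x_B\prod_{B'}(1-x_{B'})$ for every bad event $B$, where the product is over the other bad events whose scopes meet that of $B$. Then each $B$ is resampled at most $x_B/(1-x_B)$ times in expectation.

For a $p$-sparse family, $x_B=2p$ is admissible, because the product is at least $1-2p/(4p)=1/2$. Each event is thus resampled at most $2p/(1-2p)\le4p$ times in expectation. This gives the bound on the number of resamplings.

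Run the mechanism on $\mathcal B$ and on $\mathcal B'$ with the same stream of random colors. Suppose neither run ever resamples an event of $\mathcal B\triangle\mathcal B'$. At any common state, each run either stops or resamples an event common to both families. A violated common event prevents both runs from stopping, and both must then choose the first such event. By induction, the runs coincide. The supposition fails with probability at most $4p|\mathcal B\triangle\mathcal B'|$. □

**Proof of Theorem 3**

PROOF. If $Q=n/k$, use a fixed partition into $\lceil n/k\rceil\le2Q$ classes of size at most $k$. Otherwise let $q=\lceil100\Delta M^{1/k}/k\rceil\le101Q$.

A *star* is a vertex together with a choice of $k$ of its neighbors. A coloring has defect at most $k-1$ exactly when no star is monochromatic. Under a uniform coloring, a star is monochromatic with probability $p=q^{-k}$, and

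$$\binom\Delta kp\le\Big(\frac{e\Delta}{kq}\Big)^k\le\frac{(e/100)^k}M. \tag{6}$$

If $M=n$, output a uniform coloring. It ignores the input, and by (6) it fails with probability at most $e/100$.

If $M<n$, then $M\ge\max\{1,1/(\delta\Delta)\}$. Run the resampling mechanism with one bad event for each star of $\Pi(G)$, namely that the star is monochromatic. A vertex is the center of at most $\binom\Delta k$ stars and a leaf of at most $\Delta\binom{\Delta-1}{k-1}=k\binom\Delta k$ stars. A star therefore meets at most $(k+1)^2\binom\Delta k$ stars. Since $4(k+1)^2(e/100)^k\le1$, inequality (6) shows that the family is $p$-sparse.

An edge belongs to at most $2\binom{\Delta-1}{k-1}=\frac{2k}\Delta\binom\Delta k$ stars. By Lemma 2, neighboring graphs of maximum degree at most $\Delta$ give output laws at total variation distance at most

$$\frac{8k(e/100)^k}{\Delta M}\le\frac\delta3.$$

The algorithm with the projection is thus $(0,\delta)$-private.

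Lemma 2 and (6) bound the expected number of resamplings by $O(n)$. Order stars lexicographically by center and leaves. The first monochromatic star can then be found in polynomial time by scanning the adjacency lists. □

**Proof of Lemma 4**

PROOF. Put $\beta=\epsilon/3$ and $d=\lceil\mu+u\rceil$. For a graph $G$ of maximum degree at most $\Delta$, let $\Omega_G$ be the set of colorings of defect at most $d$. Let $\pi_G$ be the law on $\Omega_G$ proportional to $e^{-\beta H_G}$.

CLAIM 3. *Under $\pi_G$, a given vertex $v$ has defect $d$ with probability at most $2\theta$.*

PROOF. To *repair* a vertex, give it a least frequent color among its neighbors, breaking ties in a fixed order. Its new defect is at most $\mu$. Repairing a vertex of defect at least $d$ therefore lowers $H_G$ by at least $u$.

Let $\chi\in\Omega_G$ give $v$ defect $d$. Repair $v$. Then, while some vertex has defect above $d$, repair the first such vertex. Since $H_G$ decreases, the process ends at some $\chi'\in\Omega_G$. If $T$ is the set of repaired vertices, then

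$$\pi_G(\chi)\le e^{-\beta u|T|}\pi_G(\chi').$$

The set $T$ is connected in $G$. Indeed, when a vertex other than $v$ is first repaired, its defect has risen although its color has not changed. One of its neighbors must have been repaired earlier.

There are at most $\Delta^{2(j-1)}$ connected sets of size $j$ containing $v$, since each is the vertex set of a walk from $v$ around a spanning tree. The coloring $\chi$ is determined by $\chi'$, $T$ and $\chi|_T$. Summing over these data bounds the probability by

$$\sum_{j\ge1}\Delta^{2j}q^je^{-\beta uj}=\sum_{j\ge1}\theta^j\le2\theta.\qquad\square$$

Now let $G'$ be $G$ with one edge added, both of maximum degree at most $\Delta$. Then $\Omega_{G'}\subseteq\Omega_G$. A coloring in $\Omega_G\setminus\Omega_{G'}$ gives an endpoint of the new edge defect $d$ in $G$. Let $\tilde\pi$ be $\pi_G$ conditioned on $\Omega_{G'}$. By Claim 3, $\tilde\pi$ is within total variation distance $4\theta$ of $\pi_G$.

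As in Lemma 3, $\tilde\pi$ and $\pi_{G'}$ agree pointwise up to a factor $e^\beta$. Hence $\pi_G$ and $\pi_{G'}$ satisfy the privacy inequality in both directions with parameters $(\beta,4e^\beta\theta)$. Group privacy for the three edges changed by $\Pi$ gives $(3\beta,12e^{3\beta}\theta)$. □

**Proof of Theorem 4**

PROOF. Every coloring has defect at most $\Delta$, so it suffices to prove $d^*\le\mu+13t$. By (3), at least one of the following cases holds.

*Case 1: $t\ln(1+t/\mu)\ge L/2$.* Under a uniform coloring, the defect of a vertex is dominated by $\mathrm{Bin}(\Delta,1/q)$. The Chernoff bound gives

$$\Pr[\mathrm{Bin}(\Delta,1/q)\ge\mu+u]\le\exp\big(-\tfrac u2\ln(1+u/\mu)\big).$$

For $u=8t$, this is at most $W^{-2}$. If $W=n$, a uniform coloring therefore has defect below $\mu+8t$ with probability at least $1-1/n$.

If $W=1/\delta$, run the resampling mechanism on $\Pi(G)$ with one bad event per vertex, namely that its defect is at least $\mu+8t$. The scope is the vertex's closed neighborhood. Each scope meets at most $\Delta^2+1$ scopes, so by (2) the family is $\delta^2$-sparse. Changing one edge replaces two events by two others. Lemma 2 bounds the resulting total variation distance by $16\delta^2\le\delta/3$. With the projection, the algorithm is $(0,\delta)$-private.

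*Case 2: $\epsilon t\ge L/2$.* If $W=n$, use the exponential mechanism. By Lemma 3, its defect is below $\mu+4t$ except with probability $ne^{-4\epsilon t}\le1/n$.

If $W=1/\delta$, use the truncated exponential mechanism with $u=12t$. Then $\theta\le q\Delta^2\delta^2$, and (2) gives $\theta\le1/2$ and $12e^\epsilon\theta\le\delta$. By Lemma 4, the mechanism is $(\epsilon,\delta)$-private. Its defect is at most $\mu+12t+1\le\mu+13t$. □
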